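# Velocity reversal and the L² decay rate of underdamped Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the explicit $L^2$ decay estimate of Cao, Lu and Wang for underdamped Langevin dynamics. It covers every friction coefficient and all three classes of potentials in their theorem, and it does not need their compactness assumption. The symmetry $v\mapsto -v$ reduces exponential decay to the time-independent inequality $\|F\|\le B\|LF\|$, which follows from one test function. No space-time inequality, modified norm or corrector operator is used.

## 1. Introduction

Let $U\in C^2(\mathbb R^d)$ with $e^{-U}$ integrable. Let $\mu$ be the probability measure proportional to $e^{-U(x)}dx$, and let $\pi=\mu\otimes N(0,I_d)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of real $L^2(\pi)$, and $L^2_0$ for its mean-zero subspace. Vectors and matrices carry the Euclidean and Hilbert–Schmidt norms. Functions of $x$ are also regarded as functions of $(x,v)$.

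For $\gamma>0$, the Langevin generator is
$$
L=v\cdot\nabla_x-\nabla U\cdot\nabla_v+\gamma(\Delta_v-v\cdot\nabla_v).
$$
The solution of the backward Kolmogorov equation with initial datum $f$ is $P_tf=e^{tL}f$.

**Theorem.** *Suppose that $m\operatorname{Var}_\mu(u)\le\|\nabla u\|^2$ for some $m>0$ and all $u\in C_c^\infty(\mathbb R^d)$. Suppose also that one of the following holds.*

**(a)** *$U$ is bounded below and $\nabla^2U\ge -K\,\mathrm{Id}$ for some $K\ge0$. In this case put $R=\sqrt K$.*

**(b)** *For some $M\ge1$,*
$$
|\nabla^2U|^2\le M^2(d+|\nabla U|^2),\qquad \Delta U\le Md+\tfrac12|\nabla U|^2 .
$$
*In this case put $R=M+M^{3/4}d^{1/4}$.*

*Then, for all $\gamma>0$, $f\in L^2_0$ and $t\ge0$,*
$$
\|P_tf\|\le 2\exp\Big(-\frac{m\gamma}{100\,(\sqrt m+R+\gamma)^2}\;t\Big)\|f\| .
$$

This contains the main theorem of Cao, Lu and Wang [CLW, Theorem 1], with their universal constants equal to $C=2$ and $c=100$. Indeed, their standing assumptions imply (b), and (b) forces $U$ to be bounded below (Section 2). So their cases (i) and (ii) fall under (a), with $K=0$ for convex $U$, and their case (iii) falls under (b). They also assume that $H^1(\mu)$ embeds compactly in $L^2(\mu)$ and that $\nabla_vf\in L^2(\pi)$. We need neither assumption.

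### Earlier proofs

The proof in [CLW] follows the variational method of [AAMN]. It rests on a space-time Poincaré inequality, obtained by solving a divergence equation on $(0,T)\times\mathbb R^d$. That route was developed and streamlined in [BS, BLW, EGHLM]. We neither use nor reprove the space-time inequality.

The simplest earlier proof we know is that of Fan, Li and Lu [FLL], for confining potentials with Hessian bounded below. It uses the modified norm $\frac12\|f\|^2-\varepsilon\langle\mathcal Af,f\rangle$ of Dolbeault, Mouhot and Schmeiser [DMS], with a shifted corrector $\mathcal A$. The steps are to construct $\mathcal A$, bound three operators built from it, prove equivalence of norms, estimate the cross terms in the time derivative, and choose $\varepsilon$ to make a quadratic form positive.

Two other recent papers are relevant.

- Eberle and Lörler [EL] bound relaxation times using the singular value gap, in the sense of Chatterjee [Ch], of the two-point motion.
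- Ye, Wang and Zhang [YWZ] obtain the best explicit rate we know in case (a). They work on manifolds, with smooth $U$ and an overdamped generator with discrete spectrum. They also show that the relaxation time is comparable to $\gamma^{-1}$ plus the largest normalized asymptotic variance of a function of position.

### What is new

The contribution is the proof. Let $JF(x,v)=F(x,-v)$. We use the identity
$$
\langle P_tf,JP_tf\rangle=\langle P_{2t}f,Jf\rangle. \tag{1}
$$
The left side differs from $\|P_tf\|^2$ only through the part of $P_tf$ that is odd in $v$, and friction dissipates that part directly. The right side is linear in the evolving solution, so its time integral is controlled by $L^{-1}$.

Consequently a bound on $L^{-1}$ alone gives exponential decay (Lemma 1). This fails for general contraction semigroups, as a rotation of the plane shows. Here it removes the need for a corrector, a modified norm and a tuning parameter. What remains is a single application of Cauchy–Schwarz to a time-independent identity (Lemma 3). We use no spectral calculus, and every integration by parts involves a smooth compactly supported function.

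To our knowledge, this use of (1) is new. In the setting of [YWZ], the resulting bound on the relaxation time also follows, up to constants, from their comparison with the asymptotic variance.

The other ingredients have precedents. The symmetry $L^*=JLJ$ is classical; see [HHS, AL, BFLS] for other uses. A bound of the form in Lemma 3 was proved in [BFLS] by Schur complements, and the test function $v\cdot\nabla u$ is familiar from [DMS, CLW]. Lemma 2 is the usual Bochner estimate, as in [V, BFLS, CLW]. We prove all three lemmas in full.

## 2. Preliminaries

Let $\Pi$ denote Gaussian averaging in $v$. Let $H=-\Delta+\nabla U\cdot\nabla$ act on functions of $x$, so that $\langle Hu,w\rangle=\langle\nabla u,\nabla w\rangle$ for $u\in C_c^\infty(\mathbb R^d)$ and $w\in C^1(\mathbb R^d)$.

We quote three standard facts, all of which are also used in [FLL]. The last two concern only operator domains.

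- **(F1)** The Gaussian Poincaré inequality: $\|F-\Pi F\|\le\|\nabla_vF\|$ for $F\in C_c^\infty(\mathbb R^{2d})$.
- **(F2)** If $U$ is locally Lipschitz and bounded below, the closure $(L,D(L))$ of $(L,C_c^\infty(\mathbb R^{2d}))$ generates a strongly continuous contraction semigroup $P_t$ on $L^2(\pi)$. See [CG, Corollary 2.3] or [GS, Theorem 3.5].
- **(F3)** If $U$ is locally Lipschitz, $(H,C_c^\infty(\mathbb R^d))$ is essentially self-adjoint in $L^2(\mu)$. See [BKR, Theorem 7].

Fact (F2) applies in case (b) too. The function $w(x,y)=e^{\sqrt{Md}\,y-U(x)}$ on $\mathbb R^{d+1}$ satisfies $\Delta w=(Md+|\nabla U|^2-\Delta U)w\ge0$. The mean value inequality on the unit ball centred at $(x,0)$ then gives $e^{-U(x)}\le C_{M,d}\int e^{-U}$. Hence $U$ is bounded below.

The formal adjoints of the gradients in $L^2(\pi)$ are $\nabla_x^*=(\nabla U-\nabla_x)\cdot$ and $\nabla_v^*=(v-\nabla_v)\cdot$. Thus $L=\nabla_v^*\nabla_x-\nabla_x^*\nabla_v-\gamma\nabla_v^*\nabla_v$. For $F\in C_c^\infty(\mathbb R^{2d})$ and smooth $G$, this says
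$$
\langle LF,G\rangle=\langle\nabla_xF,\nabla_vG\rangle-\langle\nabla_vF,\nabla_xG+\gamma\nabla_vG\rangle. \tag{2}
$$
Taking $G=1$ and $G=F$ gives
$$
\langle LF,1\rangle=0,\qquad -\langle LF,F\rangle=\gamma\|\nabla_vF\|^2. \tag{3}
$$

The operator $J$ is a self-adjoint isometry that commutes with $\nabla_x$ and anticommutes with $\nabla_v$. Replacing $G$ by $JG$ therefore makes the right side of (2) symmetric in $F$ and $G$. So, for $F,G\in C_c^\infty(\mathbb R^{2d})$,
$$
\langle LF,JG\rangle=\langle JF,LG\rangle. \tag{4}
$$
Since $J\Pi F=\Pi F$, we have
$$
\|F\|^2-\langle F,JF\rangle=\tfrac12\|(I-J)(F-\Pi F)\|^2\le2\|F-\Pi F\|^2 .
$$
Together with (F1) and (3), this gives
$$
\|F\|^2\le\langle F,JF\rangle-\frac2\gamma\langle LF,F\rangle. \tag{5}
$$

Relations (4) and (5), and the identity $\langle LF,1\rangle=0$, pass to limits in the graph norm. By (F2) they hold on all of $D(L)$. In particular $P_t$ preserves $L^2_0$, and so $D(L)\cap L_0^2$ is dense in $L_0^2$.

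## 3. Decay from a bound on the inverse

**Lemma 1.** *Suppose that $\|F\|\le B\|LF\|$ for all $F\in D(L)\cap L^2_0$. Then, for all $f\in L^2_0$ and $T>0$,*
$$
T\,\|P_Tf\|^2\le\Big(B+\frac1\gamma\Big)\|f\|^2 .
$$

*Proof.* By density we may take $f\in D(L)\cap L^2_0$. Put $f_t=P_tf$. By (4), the function $s\mapsto\langle f_{t+s},Jf_{t-s}\rangle$ has zero derivative on $[0,t]$, which proves (1). So (5), applied to $f_t$, reads
$$
\|f_t\|^2\le\langle f_{2t},Jf\rangle-\frac1\gamma\frac{d}{dt}\|f_t\|^2 .
$$
The function $F=\int_0^{2T}f_t\,dt$ lies in $D(L)\cap L^2_0$ and satisfies $LF=f_{2T}-f$. Integrating over $[0,T]$ gives
$$
\int_0^T\|f_t\|^2dt\le\frac12\langle F,Jf\rangle+\frac1\gamma\|f\|^2\le\frac B2\|f_{2T}-f\|\,\|f\|+\frac1\gamma\|f\|^2. \tag{6}
$$
Since $\|f_t\|$ is nonincreasing, the left side is at least $T\|f_T\|^2$, and $\|f_{2T}-f\|\le2\|f\|$. ∎

## 4. Bochner's estimate

Put
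$$
\theta=1+\frac Km\ \text{ in case (a)},\qquad \theta=2+\frac{16R^2}m\ \text{ in case (b)}.
$$

**Lemma 2.** *For $u\in C_c^\infty(\mathbb R^d)$,*
$$
m\|\nabla u\|^2\le\|Hu\|^2,\qquad \|\nabla^2u\|^2\le\theta\|Hu\|^2 .
$$
*The functions $Hu$ form a dense subspace of the mean-zero functions in $L^2(\mu)$.*

*Proof.* The function $Hu$ has mean zero. Hence
$$
\|\nabla u\|^2=\langle u-\mu(u),Hu\rangle\le m^{-1/2}\|\nabla u\|\,\|Hu\|,
$$
which is the first bound.

If $h\in L^2(\mu)$ is orthogonal to every $Hu$, then (F3) gives $u_n\in C_c^\infty(\mathbb R^d)$ with $u_n\to h$ and $Hu_n\to0$. Since $m^2\operatorname{Var}_\mu(u_n)\le\|Hu_n\|^2$, the function $h$ is constant. This proves density.

Write $X=\|\nabla^2u\|$ and $Y=\|\nabla u\|$. Pairing $\nabla Hu=H\nabla u+\nabla^2U\,\nabla u$ with $\nabla u$ gives Bochner's identity
$$
X^2=\|Hu\|^2-\langle\nabla u,\nabla^2U\,\nabla u\rangle. \tag{7}
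$$
In case (a), it follows that $X^2\le\|Hu\|^2+KY^2\le\theta\|Hu\|^2$.

In case (b), put $Z=\big\||\nabla U|\,\nabla u\big\|$. Integration by parts and the bound on $\Delta U$ give
$$
Z^2=\int\operatorname{div}\big(|\nabla u|^2\nabla U\big)\,d\mu\le2XZ+MdY^2+\tfrac12Z^2 .
$$
Hence $Z\le4X+\sqrt{2Md}\,Y$. Now use $|\nabla^2U|\le M(\sqrt d+|\nabla U|)$ in (7), followed by $4MXY\le\frac12X^2+8M^2Y^2$ and $M\ge1$:
$$
X^2\le\|Hu\|^2+M\sqrt d\,Y^2+MYZ\le\|Hu\|^2+\tfrac12X^2+\big(8M^2+3M^{3/2}\sqrt d\big)Y^2 .
$$
The last bracket is at most $8R^2$. Thus $X^2\le2\|Hu\|^2+16R^2Y^2\le\theta\|Hu\|^2$. ∎

## 5. The bound on the inverse, and the proof of the theorem

**Lemma 3.** *The hypothesis of Lemma 1 holds with*
$$
B=\frac\gamma m+\frac2{\sqrt m}+\frac{1+\theta}\gamma .
$$

*Proof.* Let $F\in C_c^\infty(\mathbb R^{2d})$ have mean $\bar F$, and put $N=\|F-\bar F\|$. By (F2), it suffices to show that $N\le B\|LF\|$.

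Take $G=v\cdot\nabla u$ in (2), with $u\in C_c^\infty(\mathbb R^d)$. Then $\nabla_vG=\nabla u$ and $\nabla_xG=(\nabla^2u)v$. Also $\langle\nabla_xF,\nabla u\rangle=\langle F,Hu\rangle=\langle\Pi F-\bar F,Hu\rangle$. Therefore
$$
\langle\Pi F-\bar F,Hu\rangle=\langle LF,v\cdot\nabla u\rangle+\langle\nabla_vF,(\nabla^2u)v+\gamma\nabla u\rangle. \tag{8}
$$
Put $\beta^2=\theta+\gamma^2/m$. The velocity has mean zero and identity covariance, so Lemma 2 gives
$$
\|v\cdot\nabla u\|^2=\|\nabla u\|^2\le\frac{\|Hu\|^2}m,\qquad
\|(\nabla^2u)v+\gamma\nabla u\|^2=\|\nabla^2u\|^2+\gamma^2\|\nabla u\|^2\le\beta^2\|Hu\|^2 .
$$
Apply Cauchy–Schwarz in (8) and use the density of the functions $Hu$:
$$
\|\Pi F-\bar F\|\le\frac{\|LF\|}{\sqrt m}+\beta\|\nabla_vF\| .
$$
We have $N^2=\|\Pi F-\bar F\|^2+\|F-\Pi F\|^2$. So (F1) and the triangle inequality in $\mathbb R^2$ give
$$
N\le\frac{\|LF\|}{\sqrt m}+\sqrt{1+\beta^2}\,\|\nabla_vF\| .
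$$
By (3), $\gamma\|\nabla_vF\|^2=-\langle LF,F-\bar F\rangle\le N\|LF\|$. The arithmetic–geometric mean inequality now yields
$$
N\le\frac{\|LF\|}{\sqrt m}+\frac N2+\frac{1+\beta^2}{2\gamma}\|LF\| ,
$$
which is $N\le B\|LF\|$. ∎

**Proof of the Theorem.** Let $T=4(B+1/\gamma)$. By Lemmas 1 and 3, $P_T$ has norm at most $\frac12$ on $L^2_0$. Hence
$$
\|P_tf\|\le2^{-\lfloor t/T\rfloor}\|f\|\le2e^{-(\ln2)\,t/T}\|f\| .
$$
In both cases $\theta m\le2m+16R^2$, so
$$
T=4\,\frac{\gamma^2+2\gamma\sqrt m+(2+\theta)m}{m\gamma}\le64\,\frac{(\sqrt m+R+\gamma)^2}{m\gamma}.
$$
Since $64/\ln2<100$, the theorem follows. ∎

## 6. Complements

Nothing in this section is needed for the proof above.

### Better constants

Replacing the halving step by the classical integral argument of Datko [D] improves the constants.

**Proposition.** *Under the hypotheses of the Theorem, for $f\in L^2_0$ and $t\ge0$,*
$$
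\|P_tf\|\le\sqrt e\;e^{-\nu t}\|f\|,\qquad \nu=\frac1{B+2/\gamma}=\frac{m\gamma}{\gamma^2+2\gamma\sqrt m+(3+\theta)m}.
$$

*Proof.* Let $\tau=B/2+1/\gamma$. Since $f_{2T}\to0$, letting $T\to\infty$ in (6) gives $\int_0^\infty\|f_t\|^2dt\le\tau\|f\|^2$. By density this holds for all $f\in L_0^2$.

Apply it with $f_t$ as initial datum. The function $V(t)=\int_t^\infty\|f_s\|^2ds$ then satisfies $V\le-\tau V'$, so $V(t)\le\tau e^{-t/\tau}\|f\|^2$. For $t\ge\tau$, monotonicity gives
$$
\|f_t\|^2\le\tau^{-1}V(t-\tau)\le e^{1-t/\tau}\|f\|^2 .
$$
For $t\le\tau$, the bound $\|f_t\|^2\le e^{1-t/\tau}\|f\|^2$ follows from contractivity. ∎

In case (a), the available rates have the form $m\gamma/D$ with the following denominators.

| Source | $D$ |
|---|---|
| [FLL] | $\gamma^2+\big(4\sqrt m+2\sqrt{2m+2K}\big)\gamma+6m+2K$ |
| Proposition above | $\gamma^2+2\sqrt m\,\gamma+4m+K$ |
| [YWZ], coefficients rounded | $\gamma^2+1.57\sqrt m\,\gamma+2.62m+K$ |

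Our rate is larger than that of [FLL] for all parameters. It is somewhat smaller than the rate that [YWZ] obtain under their additional assumptions. For convex $U$ and $\gamma=2\sqrt m$, it equals $\sqrt m/6$.

### Weak solutions

Working with the semigroup loses no solutions. By (4), $JLJ\subset L^*$. Both operators generate contraction semigroups, so they are equal, and $C_c^\infty(\mathbb R^{2d})$ is a core for $L^*$.

Suppose $f\in C([0,\infty);L^2(\pi))$ solves $\partial_tf=Lf$ weakly against $C_c^\infty(\mathbb R^{2d})$. By the core property, it solves the equation weakly against all of $D(L^*)$. The unique such solution is $P_tf(0)$, by [Ba].
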